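\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Matrices of Barvinok rank $3$]{The topology of the space of
matrices of Barvinok rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

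\begin{abstract}
Let $B^r_{d,n}$ be the space of real $d\times n$ matrices of Barvinok
rank at most $r$, modulo translation and rescaling. Hultman and Jonsson
determined its topology for $r=2$. We determine its homotopy type for
$r=3$ and all $d$ and $n$: the space deformation retracts onto the
matrices that are generated by three of their own columns or by three of
their own rows. The analogous statement fails for every $r\ge4$. We then
compute the homology of $B^3_{d,n}$ over every field of characteristic
other than $2$ and $3$. For arbitrary $r$, we exhibit explicit summands
of the cohomology. They show that the Betti numbers grow exponentially
for every $r\ge 3$, and that $p$-torsion occurs for every prime $p\le r$.
\end{abstract}

\maketitle

\section{Introduction}

Tropical linear algebra takes place over the semiring $(\R,\min,+)$,
where notions of rank that agree over a field no longer coincide; see
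\cite{AGG,DSS}. The \emph{Barvinok rank} of a real $d\times n$ matrix is
the least number of points whose tropical convex hull contains its
columns. If the points have to be columns themselves, one obtains the
\emph{column rank}, and the \emph{row rank} is defined symmetrically.
Both are upper bounds for the Barvinok rank, which owes its name to work
on the maximum travelling salesman problem \cite{BFJTWW}.

All three ranks are unchanged by adding constants to rows or columns and
by positive rescaling. After discarding the matrices of rank one, we may
therefore restrict attention to matrices of norm one with zero row and
column sums. These form a sphere of dimension $(d-1)(n-1)-1$. Let
$B^r_{d,n}$, $C^r_{d,n}$ and $R^r_{d,n}$ be the subsets on which the
Barvinok rank, the column rank and the row rank, respectively, is at most
$r$. For $r\ge\min\{d,n\}$, the space $B^r_{d,n}$ is the whole sphere.

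Develin \cite{Develin} conjectured that $B^2_{d,n}$ is a manifold whose
homology does not become more complex as $n$ grows. Hultman and Jonsson
\cite{HJ} proved this by showing that
$B^2_{d,n}\cong(S^{d-2}\times S^{n-2})/\Z_2$ and computing the homology.
Their description rests on the fact that a matrix of Barvinok rank two
is generated by two of its columns. Nothing of the kind holds in rank
three (Example~\ref{ex:band}). The sets $B^r_{d,n}$ are known to come
from subfans of a secondary fan \cite{Secant}, but we know of no earlier
description of their topology for $3\le r<\min\{d,n\}$.

Our first theorem says that, up to homotopy, the rank two phenomenon
persists for exactly one more step.

\begin{theorem}\label{th:retract}
The space $C^r_{d,n}\cup R^r_{d,n}$ is a deformation retract of
$B^r_{d,n}$ for all $d$ and $n$ if and only if $r\le3$. For $d,n\ge4$,
the space $B^3_{d,n}$ is simply connected.
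\end{theorem}

This determines the homotopy type in rank three. Namely, $B^3_{d,n}$
arises from $B^2_{d,n}$ by attaching two explicit sphere bundles, with
fibres $S^{2n-3}$ and $S^{2d-3}$, that are glued to each other along an
$S^3$-bundle; see Corollary~\ref{co:model}. To state the resulting
homology, put
\[
(a_m,b_m)=
\begin{cases}
\left(\frac{2^m+2}{6},\frac{2^m-4}{6}\right)&\text{if $m$ is even,}\\[2pt]
\left(\frac{2^m-8}{6},\frac{2^m-8}{6}\right)&\text{if $m$ is odd,}
\end{cases}
\qquad
Q_{d,n}=
\begin{cases}
\lfloor 2^d/6\rfloor\,t^{d-3}&\text{if $n$ is even,}\\
1+a_dt^{d-3}&\text{if $n$ is odd.}
\end{cases}
\]

\begin{theorem}\label{th:homology}
Let $d,n\ge4$ and let $\F$ be a field of characteristic other than $2$
and $3$. Then
\begin{align*}
\sum_i\dim\widetilde H_i(B^3_{d,n};\F)\,t^i
={}&t^4(1+a_dt^{d-3})(1+a_nt^{n-3})+\varepsilon\,t^{d+n-4}\\
&+(a_db_n+b_da_n)\,t^{d+n-3}+b_db_n\,t^{d+n-2}\\
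&+t^{2n-3}Q_{d,n}+t^{2d-3}Q_{n,d},
\end{align*}
where $\varepsilon=1$ if $d$ and $n$ are both even and $\varepsilon=0$
otherwise.
\end{theorem}

For $d=n=4$, for instance, this is $2t^4+18t^5+17t^6$. The last nonzero
Betti number is always at least two, so $B^3_{d,n}$ is not even homotopy
equivalent to a closed manifold. Thus neither part of Develin's
conjecture carries over to rank three.

Part of the homology can be located in every rank. Put
\[
w_{d,r}=\sum_{j=2}^r(-1)^{r-j}\binom rj(j-1)^d,
\]
so that $w_{d,r}\sim(r-1)^d$ as $d\to\infty$. In
Section~\ref{se:cones} we define a space $W_{d,r}$, homotopy equivalent
to a wedge of $w_{d,r}$ spheres of dimension $d-r$, on which the
symmetric group $\Sym_r$ acts freely.

\begin{theorem}\label{th:allranks}
Let $d\ge r\ge2$ and $N=(r-1)(n-1)-1$.
\begin{itemize}
\item[(a)] If $n\ge2r+1$, then
$\dim H^{N+d-r}(B^r_{d,n};\Q)\ge w_{d,r}/r!-1$.
\item[(b)] If $n\ge2d+1$, then $H^{N+i}(B^r_{d,n};\Z)$ has a direct
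summand isomorphic to $H^i(W_{d,r}/\Sym_r;\widetilde\Z)$ for every $i$,
where $\widetilde\Z$ is $\Z$ twisted by the $(n-1)$st power of the sign
character. For $i<d-r$, this summand is $H^i(\Sym_r;\widetilde\Z)$.
\end{itemize}
\end{theorem}

Since transposition interchanges $d$ and $n$, part (a) shows that the
Betti numbers grow exponentially with $n$ for all fixed $r\ge3$ and
$d\ge2r+1$. By (b), $p$-torsion occurs for every prime $p\le r$. For
$r=2$ we have $W_{d,2}/\Sym_2=\RP^{d-2}$, and the summand in (b) is the
upper of the two blocks found in \cite{HJ}. We do not tabulate the $2$-
and $3$-torsion in rank three, and we do not determine the homotopy type
for $r\ge4$.

In Section~\ref{se:cones} we fix notation and collect some tools. The
positive part of Theorem~\ref{th:retract} is proved in
Section~\ref{se:three}, and Theorem~\ref{th:homology} in
Section~\ref{se:homology}. Section~\ref{se:higher} contains the proof of
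Theorem~\ref{th:allranks} and the counterexamples for $r\ge4$.

\section{Tropical cones and normal matrices}\label{se:cones}

From now on we replace every entry $x$ by $e^{-x}$, and we also allow
the entry $0$. Thus matrices are nonnegative, addition is the entrywise
maximum $\vee$, and matrix products are given by
$(XY^T)_{ij}=\max_kX_{ik}Y_{jk}$. We write $X_i$ for the $i$th row of
$X$. By the \emph{rank} of $M$ we mean its Barvinok rank, that is, the
least $r$ such that $M=XY^T$ with $X$ and $Y$ having $r$ columns.

The cone generated by the columns of $M$ has a minimal generating set
which, up to scaling, is unique and contained in every generating set
\cite[\S2]{BSS}. Its elements are the \emph{extreme columns}, and their
number is the column rank. Applying a tropically linear map to the
columns does not increase the column rank. A matrix of rank two has row
and column rank two, since a finitely generated subcone of a cone with
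two generators has at most two extreme rays.

\begin{example}\label{ex:band}
Let $0\le c<1$, and let $M$ be the $4\times4$ matrix with $M_{ij}=1$ for
$|i-j|\le1$ and $M_{ij}=c$ otherwise. Then $M$ is the maximum of three
matrices of rank one, one for each $2\times2$ block of ones. However,
all four rows and all four columns are extreme.
\end{example}

Let $\Delta_k=\{a\in[0,1]^k:\max a=1\}$. This is a topological simplex
with vertices $e_1,\dots,e_k$ and centre $\one=(1,\dots,1)$, and its
boundary $\partial\Delta_k$ consists of the vectors that contain a zero.
A subset of $\Delta_k$ is \emph{convex} if it is closed under
$(a,b)\mapsto a\vee tb$ for $0\le t\le1$. A convex set contracts to any
of its points $b$, keeping $b$ fixed, by
$a\mapsto\min\{1,2-2t\}a\vee\min\{1,2t\}b$.

A matrix is \emph{normal} if all its rows and columns have maximum $1$.
A \emph{factorization} of a normal matrix $M$ is a pair
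$(X,Y)\in\Delta_r^d\times\Delta_r^n$ with $M=XY^T$. One exists whenever
the rank is at most $r$. Indeed, write $M=XY^T$ with nonzero terms and
scale each column of $X$ to have maximum $1$. Then no entry of $Y$
exceeds $1$, and $M_{ij}=1$ forces $X_{ik}=Y_{jk}=1$ for some $k$.

To \emph{raise} a row or a column $x$ is to replace it by $x\vee t\one$,
where $t$ runs from $0$ to $1$. Raising the $j$th column of $XY^T$ is
achieved by raising $Y_j$, and similarly for rows. Hence raising
preserves normality, does not increase the rank, and lifts to
factorizations. It plays the same role here as folding does for
complexes of graph homomorphisms \cite{BK}.

The spaces below are locally compact and semialgebraic, so compact pairs
can be triangulated \cite{BCR} and $H^*_c(Z\setminus Z')=H^*(Z,Z')$ for
such a pair. Coefficients are integral unless otherwise stated. We use
two standard facts.
\begin{itemize}
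\item[(T1)] A semialgebraic map of compact sets with contractible (in
particular nonempty) fibres is a homotopy equivalence \cite{Smale}.
\item[(T2)] Let $h:U'\to U$ be proper and let $q:U\to T$ be any map. If
$h$ induces an isomorphism $H^*_c(q^{-1}(t))\to H^*_c((qh)^{-1}(t))$ for
each $t\in T$, then it induces an isomorphism $H^*_c(U)\to H^*_c(U')$.
\end{itemize}
The second follows from the Leray spectral sequence with compact supports
\cite[Ch.~IV]{Sheaf}. For $U'=\emptyset$ it is a vanishing criterion, and
for $q=\mathrm{id}$ it covers proper maps with contractible fibres.

Let $W_{d,k}$ be the space of all $X\in\Delta_k^d$ having each of
$e_1,\dots,e_k$ as a row. The group $\Sym_k$ acts freely by permuting
the columns.

\begin{lemma}\label{le:W}
For $d\ge k\ge2$, the space $W_{d,k}$ is homotopy equivalent to a wedge
of $w_{d,k}$ spheres of dimension $d-k$. Over a field in which $k!$ is
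invertible, the sign representation occurs in
$\widetilde H_{d-k}(W_{d,k})$ with multiplicity
$s=(w_{d,k}+(-1)^{d-k})/k!$, and the trivial one with multiplicity
$s-(-1)^{d-k}$.
\end{lemma}

\begin{proof}
Consider the tuples $(X,\mu_1,\dots,\mu_k)$, where $\mu_l$ is a
probability vector supported on $\{i:X_i=e_l\}$. Forgetting the $\mu_l$
gives a map to $W_{d,k}$. Forgetting $X$ gives a map to the complex
$\mathrm{Hom}(K_k,K_d)$ of $k$-tuples of probability vectors with
disjoint supports. Both maps have contractible fibres, and
$\mathrm{Hom}(K_k,K_d)$ is a wedge of $(d-k)$-spheres up to homotopy
\cite[\S4.3]{BK}. By inclusion-exclusion,
\[
\chi(W_{d,k})=\sum_{j=0}^k(-1)^j\binom kj(1-j)^d=1+(-1)^{d-k}w_{d,k}.
\]
As the action is free, the alternating sum of the homology
representations is a multiple of the regular representation. This gives
the multiplicities.
\end{proof}

\begin{lemma}\label{le:extreme}
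Let $M$ be a normal $d\times n$ matrix, and let $L$ be the $d\times k$
matrix of its extreme columns, in some order. Then $L$ is normal, it
contains a zero if $M$ does, and $\{Y\in W_{n,k}:LY^T=M\}$ is
contractible.
\end{lemma}

\begin{proof}
For each column $x$ of $M$, the set $\{y\in\Delta_k:Ly=x\}$ is nonempty
and convex. The first two claims follow. Choose a base point in each of
these sets, taking $e_l$ if $x$ is the $l$th column of $L$, and contract
every row of $Y$ to its base point. Rows equal to some $e_l$ do not
move, so we remain in $W_{n,k}$.
\end{proof}

\section{The space of Barvinok rank $3$ matrices}\label{se:three}

We first trade $B^r_{d,n}$ for a space of matrices with zero entries,
and then compare that space with a space of factorizations. The
comparison cannot be made one matrix at a time, because the
factorizations of a matrix may form a disconnected set; for nonnegative
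rank, this phenomenon was studied by Mond, Smith and van Straten
\cite{MSS}. Instead we mark the zeros and raise all unmarked rows and
columns. The matrices that remain can be analysed by hand.

\subsection{A model at infinity}

Let $\cB^r_{d,n}$ be the compact set of normal $d\times n$ matrices of
rank at most $r$ that contain a zero. Let $\cC^r_{d,n}$ and
$\cR^r_{d,n}$ be the closed subsets where the column rank, respectively
the row rank, is at most $r$.

\begin{proposition}\label{pr:model}
The spaces $B^r_{d,n}$ and $C^r_{d,n}\cup R^r_{d,n}$ are connected to
$\cB^r_{d,n}$ and $\cC^r_{d,n}\cup\cR^r_{d,n}$, respectively, by chains
of homotopy equivalences that respect the inclusion and commute with
permutations of rows and columns. Moreover, $B^r_{d,n}$ is homotopy
equivalent to the set of matrices in $\cB^r_{d,n}$ with last column
$\one$.
\end{proposition}

\begin{proof}
Let $Z$ be one of the two spaces. For $0\le c<1$, let $Z_c$ and
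$Z_{\le c}$ consist of the normal matrices that satisfy the same rank
condition and whose smallest entry equals $c$ or is at most $c$,
respectively. Raising all rows up to time $c$ applies a linear map to the
columns and also a linear map to the rows. Hence it is a deformation
retraction of $Z_{\le c}$ onto $Z_c$. For small $c>0$, the space
$Z_{\le c}$ also deformation retracts onto $Z_0$, because the smallest
entry is a semialgebraic function and can be triangulated
\cite[Ch.~9]{BCR}.

It remains to consider the natural map $Z_c\to Z$, which is
semialgebraic in logarithmic coordinates. Let $M$ represent a point of
$Z$, and let $x$ be a positive vector. Divide the $i$th row of $M$ by
$x_i$ and scale the columns to have maximum $1$. The result is normal
exactly when $x$ lies in the cone generated by the columns of $M$, and a
unique entrywise power of it then has smallest entry $c$. So the fibre is
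the projectivization of that cone, which is contractible, and (T1)
applies. Requiring the last column to be $\one$ is compatible with
raising and selects one point in each fibre. This proves the last claim.
\end{proof}

For the rest of this section, $d,n\ge4$ and $r=3$. We drop the indices
from $\cB$, $\cC$ and $\cR$, and write $\Delta=\Delta_3$ and
$W_d=W_{d,3}$. We shall repeatedly use that $\cC\cap\cR$ is the image of
$W_d\times\cB^3_{3,3}\times W_n$ under $(X,L,Y)\mapsto XLY^T$, as one sees
by taking $L$ to be a submatrix formed by three generating rows and three
generating columns.

\subsection{Marking the columns}

For a nonempty set $J\subseteq[n]$, let $\cB_J$ consist of the $M\in\cB$
in which every column indexed by $J$ contains a zero. Let $\cC_J$ consist
of the $M\in\cB_J$ whose columns are generated by a set of at most three
column vectors that includes all those indexed by $J$. Let $\cB_J^\circ$
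and $\cC_J^\circ$ be the subsets where all columns outside $J$ equal
$\one$.

Call a matrix \emph{small} if its columns other than $\one$ take at most
two values, or take three values whose maximum is $\one$. Then
$\cC_J^\circ$ is the set of small matrices in $\cB_J^\circ$.

\begin{lemma}\label{le:marking}
Let $\cE'\xrightarrow{h}\cE\xrightarrow{g}\cB$ be maps of compact
semialgebraic sets, and suppose that the raising of any set of columns
lifts to deformations of $\cE$ and of $\cE'$. If $h$ induces an
isomorphism in $H^*_c$ over $\cB_J^\circ\setminus\cC_J^\circ$ for every
$J$, then it does so over $\cB\setminus\cC$.
\end{lemma}

\begin{proof}
We use a simplicial resolution. Let $\hat\cB$ and $\hat\cC$ be the
compact sets of pairs $(M,\mu)$, where $\mu$ is a probability vector on
$[n]$ and $M$ lies in $\cB_{\supp\mu}$, respectively $\cC_{\supp\mu}$.
The fibres of $\hat\cB\to\cB$ are simplices. The fibre of $\hat\cC\to\cC$
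over $M$ is a simplicial complex. It is a cone, with apex any extreme
column that contains a zero, because that column belongs to every
generating set. By (T1), we may therefore replace $\cE$ and $\cE'$ by
their pullbacks to $\hat\cB$, and $\cC$ by $\hat\cC$. Applying (T2) to
the projection onto $\mu$, we see that it suffices to have an isomorphism
over $\cB_J\setminus\cC_J$ for every $J$.

Now raise all columns outside $J$ simultaneously. We claim that this
preserves $\cC_J$. Let $x_1,x_2,x_3$ be generators as in the definition,
chosen with index in $J$ whenever possible, and let $x_1',x_2',x_3'$ be
their values at time $t$. Note that $x_s\le x_s'\le x_s\vee t\one$, and
that $\bigvee x_s=\one$ by normality. If $x=\bigvee\lambda_sx_s$ is a
column, then all $\lambda_s\le1$, and hence
\[
x\vee t\one=\bigvee(\lambda_s\vee t)x_s'.
\]
This proves the claim. Consequently the inclusion of
$(\cB_J^\circ,\cC_J^\circ)$ in $(\cB_J,\cC_J)$ is a homotopy equivalence
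of pairs, and the same holds for the preimages in $\cE$ and $\cE'$.
\end{proof}

\begin{lemma}\label{le:pi1}
The spaces $\cB$ and $\cC\cup\cR$ are simply connected.
\end{lemma}

\begin{proof}
Cover $\hat\cC\simeq\cC$ by the open sets $\{\mu_j>0\}$. The intersection
of those with $j\in J$ is homotopy equivalent to
$\cC_J\simeq\cC^\circ_J$. This is $(\partial\Delta_d)^{|J|}$ for
$|J|\le2$, and it is nonempty for $|J|=3$. Since
$\partial\Delta_d\cong S^{d-2}$ is simply connected, van Kampen's
theorem, applied to one set at a time, shows that $\cC$ is simply
connected. The same argument applies to $\cB$, and by symmetry $\cR$ is
simply connected. Finally, $\cC\cap\cR$ is connected, because $W_d$,
$W_n$ and $\cB^3_{3,3}\simeq S^3$ are.
\end{proof}

\subsection{The space of factorizations}

Define
\[
\cF=\{(X,Y)\in\Delta^d\times\Delta^n:XY^T\in\cB\}/\Sym_3,
\]
and let $f:\cF\to\cB$ be multiplication.

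\begin{lemma}\label{le:fibre}
Suppose that $M\in\cB$ is not small, and that each of its rows and
columns either equals $\one$ or contains a zero. Then $f^{-1}(M)$ is
contractible.
\end{lemma}

\begin{proof}
If the $i$th row of $M$ is $\one$, then raising $X_i$ does not change
$XY^T$, and similarly for columns. This deformation commutes with
$\Sym_3$, so we may delete all such rows and columns. The remaining
matrix, still called $M$, need not be normal. It has a zero in every row
and column, and it has at least three distinct columns. If it has exactly
three, their maximum is not $\one$. We must show that the nonempty set
$F=\{(X,Y):XY^T=M\}$, where all rows of $X$ and $Y$ lie in $\Delta$,
has contractible quotient by $\Sym_3$.

\emph{Case 1: There are indices with $M_{ij}=M_{ij'}=M_{i'j}=0$ and
$M_{i'j'}>0$.} Choose $k$ with $X_{i'k}Y_{j'k}>0$. Then
$X_{ik}=Y_{jk}=0$. As $X_i$ and $Y_j$ have disjoint supports, they are
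distinct unit vectors. Thus $F/\Sym_3$ can be identified with the open
and closed subset of $F$ where $X_i=e_1$ and $Y_j=e_3$. On this subset,
the first column $y$ of $Y$ and the third column of $X$ are read off from
$M$. Increase the first column of $X$ linearly to the largest vector
$x\le\one$ with $xy^T\le M$, and treat the third column of $Y$ likewise.
Now only the second columns $u$ of $X$ and $v$ of $Y$ vary. They are
constrained by $u,v\le\one$, by $uv^T\le M$, and by a fixed system of
equations of the forms $u_av_b=M_{ab}>0$, $u_a=1$ and $v_b=1$. Shrink to
zero the variables that occur in no equation. The other variables are
positive, and their logarithms range over an ordinary convex set.

If Case 1 does not apply, the zeros of $M$ form $q$ rectangles which
partition the rows and the columns. Here $q\ge2$, since $M\ne0$. Rows of
$X$ that belong to different rectangles have incomparable supports, so
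$q\le3$.

\emph{Case 2: $q=3$.} An antichain of three subsets of $\{1,2,3\}$
consists of the singletons or of the pairs. Hence the support of $X_i$
depends only on the rectangle, and it has the same size for all $i$. If
that size were two, every $Y_j$ would be a unit vector. The columns of
$M$ would then be the three columns of $X$, whose maximum is $\one$, and
this is excluded. So all $X_i$ are unit vectors, and $F/\Sym_3$ is a
point.

\emph{Case 3: $q=2$.} Now $M$ is block diagonal with positive blocks $N$
and $N'$, and we may assume that $N$ has two distinct columns. The
supports of the $Y_j$ belonging to $N$ then cover at least two
coordinates, and they avoid the supports of the $X_i$ belonging to $N'$.
We may therefore arrange that $X_i=e_3$ for all rows of $N'$. This leaves
only the transposition $(12)$ to act. The rows of $X$ and $Y$ that belong
to $N$ have third coordinate zero.

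Suppose first that $N'$ has an entry less than $1$, in column $j$. Then
$Y_{j3}<1$, and we may arrange that $Y_{j2}=1$. It follows that $X_i=e_1$
for all rows of $N$, which uses up the transposition. The first and third
columns of $Y$ are now determined, and the second ranges over a box.

Suppose instead that all entries of $N'$ are $1$. Shrink $Y_{j1}$ and
$Y_{j2}$ to zero for the columns of $N'$. We are left with the
factorizations of $N$ with rows in $\Delta_2$, modulo $\Sym_2$. As
before, we may delete the rows and columns of $N$ that equal $\one$, and
something remains. Each $X_i$ and each $Y_j$ now has exactly one
coordinate equal to $1$, and the two positions agree precisely when
$N_{ij}=1$. Modulo $\Sym_2$, all positions are thus determined by $N$.
The other coordinates $s_i$ of $X_i$ and $t_j$ of $Y_j$ are constrained
only by $\max\{s_i,t_j\}=N_{ij}$ whenever $N_{ij}<1$. Increasing $s_i$ to
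$\min_jN_{ij}$ and $t_j$ to $\min_iN_{ij}$ contracts the set of
solutions.
\end{proof}

\begin{proposition}\label{pr:compare}
The map $f^*:H^*_c(\cB\setminus\cC)\to H^*_c(\cF\setminus f^{-1}\cC)$ is
an isomorphism.
\end{proposition}

\begin{proof}
By Lemma~\ref{le:marking}, it suffices to work over
$\cB^\circ_J\setminus\cC^\circ_J$. Add to each $M\in\cB_J^\circ$ the
choice, for every $j\in J$, of a probability vector on the zero entries
in column $j$. These choices form a product of simplices, so they do not
affect cohomology. Apply (T2) to the projection onto the choices. It
remains to consider, for a set $G\subseteq[d]\times J$ meeting every
column in $J$, the matrices in $\cB^\circ_J$ that vanish on $G$, relative
to the small ones among them. Raising the rows not met by $G$ preserves
this pair and lifts to $\cF$. We may therefore also require those rows to
equal $\one$. Over the matrices that are then left and are not small, $f$
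has contractible fibres by Lemma~\ref{le:fibre}.
\end{proof}

Next we show that only the factorizations with $X\in W_d$ contribute to
the right-hand side. Let $\cA_1$ be the set of $X\in\Delta^d$ that have
$e_2$ and $e_3$ among their rows and a $1$ in the first column. Define
$\cA_2$ and $\cA_3$ analogously, and let $\cA$ be the union of these three
closed sets. Any two of them intersect in $W_d$.

\begin{lemma}\label{le:outside}
The part of $\cF\setminus f^{-1}\cC$ where $X\notin\cA$ has $H^*_c=0$.
\end{lemma}

\begin{proof}
We apply (T2) to the projection onto the orbit of $X$. If $X$ has two
equal columns, then $XY^T$ has rank at most two and the fibre is empty.
Otherwise the fibre is $g^{-1}(\cB\setminus\cC)$, where $g(Y)=XY^T$ is
defined on $\{Y:XY^T\in\cB\}$. By Lemma~\ref{le:marking} with
$\cE'=\emptyset$, it suffices to show that
$H^*(g^{-1}\cB^\circ_J,g^{-1}\cC^\circ_J)=0$.

Let $T=\{y\in\Delta:\max Xy=1\}$ and $T_k=\{y\in T:y_k=0\}$. Let $\Gamma$
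be the set of $y\in T$ such that $Xy$ contains a zero. A vector in
$\Gamma$ is either a unit vector or lies in a set $T_k$ such that $e_k$
is a row of $X$. Up to symmetry, there are three possibilities.
\begin{itemize}
\item No row of $X$ is a unit vector, and
$\Gamma\subseteq\{e_1,e_2,e_3\}$.
\item The only unit vector among the rows is $e_3$, and $\Gamma$ equals
$T_3$ or $T_3\sqcup\{e_3\}$.
\item Both $e_2$ and $e_3$ are rows, and the first column of $X$ contains
no $1$. Then $e_1\notin T$, and $\Gamma=T_2\sqcup T_3$.
\end{itemize}
Thus $\Gamma$ is a disjoint union of closed convex pieces, each of which
has a largest element. There are at most two pieces, unless
$\Gamma=\{e_1,e_2,e_3\}$.

For $j\in J$, deform $Y_j$ by $Y_j\vee t\gamma$, where $\gamma$ is the
largest element of the piece containing $Y_j$. Vectors in $\Gamma$ with
the same image under $X$ lie in the same piece, because the fibres of $X$
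are convex. Hence equal columns of $XY^T$ stay equal. Since entries only
increase, small matrices stay small. At the end, the columns indexed by
$J$ take at most two values, or else their values are the three columns
of $X$, whose maximum is $\one$. So we have deformed
$g^{-1}\cB^\circ_J$ into $g^{-1}\cC_J^\circ$ by a homotopy of pairs.
\end{proof}

\begin{lemma}\label{le:between}
The part of $\cF\setminus f^{-1}\cC$ where $X\in\cA\setminus W_d$ has
$H^*_c=0$.
\end{lemma}

\begin{proof}
In this proof we let $n\ge1$ vary. Put
\[
E(n)=\{(X,Y)\in(\cA_1\setminus W_d)\times\Delta^n:XY^T\in\cB^3_{d,n}\}.
\]
The space in question is the quotient, by the free action of $(23)$, of
the part of $E(n)$ where $XY^T$ has column rank at least four. By the
Cartan--Leray spectral sequence, it suffices to treat that part.

We first show that $H^*_c(E(n))=0$. For $a\in\Delta$, let $h_t(a)$ be
the vector
\[
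(a_1,\ \max\{a_2-ta_1,0\},\ \max\{a_3-ta_1,0\}),
\]
scaled to have maximum $1$. Applied to all rows, $h_t$ preserves $\cA_1$
and $W_d$, and $h_1$ maps $\cA_1$ into $W_d$. Therefore
$H^*_c(\cA_1\setminus W_d)=0$. For $X\in\cA_1\setminus W_d$, the product
$XY^T$ contains a zero exactly when one of the last two columns of $Y$
does. Raising the first column of $Y$ thus retracts the fibre of $E(n)$
over $X$ onto the set $K$ of normal $n\times3$ matrices with a zero and
with first column $\one$. This set does not depend on $X$, so (T2) gives
$H^*_c(E(n))\cong H^*_c((\cA_1\setminus W_d)\times K)=0$.

Let $D(n)$ be the image of $E(n)$ under $(X,Y)\mapsto(X,XY^T)$. This map
is proper, and its fibres are products of convex sets. So
$H^*_c(D(n))=0$, and it suffices to prove that $H^*_c(D_k(n))=0$ for all
$k$ and $n$, where $D_k(n)$ is the locally closed stratum of column rank
exactly $k$. We use induction on $k$. The strata of $D(k)$ are the
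$D_l(k)$ with $l\le k$, so the induction hypothesis gives
$H^*_c(D_k(k))=0$. For $n\ge k$, the map
\[
D_k(k)\times_{\Sym_k}W_{n,k}\to D_k(n),\qquad
(X,L,Y)\mapsto(X,LY^T),
\]
is proper, and it has contractible fibres by Lemma~\ref{le:extreme}. Its
source is a bundle over $W_{n,k}/\Sym_k$ with fibre $D_k(k)$. By (T2),
$H^*_c(D_k(n))=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:retract} for $r\le3$}

If $r\le2$ or $\min\{d,n\}\le r$, the two spaces coincide. So let $r=3$
and $d,n\ge4$. Let $\cF_W$ be the closed subset of $\cF$ where
$X\in W_d$. If $X\in W_d$ and $M=XY^T\notin\cC$, then $M$ has rank three,
and the rows of $Y^T$ are its extreme rows. By the transpose of
Lemma~\ref{le:extreme}, the map
$f:\cF_W\setminus f^{-1}\cC\to\cR\setminus\cC$ has contractible fibres.
Consider the commutative square
\[
\begin{array}{ccc}
H^*_c(\cB\setminus\cC)&\longrightarrow&H^*_c(\cR\setminus\cC)\\
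\downarrow&&\downarrow\\
H^*_c(\cF\setminus f^{-1}\cC)&\longrightarrow&
H^*_c(\cF_W\setminus f^{-1}\cC).
\end{array}
\]
We have just seen that the right map is an isomorphism. The left map is
one by Proposition~\ref{pr:compare}, and the bottom map by
Lemmas~\ref{le:outside} and~\ref{le:between}. Hence so is the top map,
which means that $H^*(\cB,\cC\cup\cR)=0$. By Lemma~\ref{le:pi1} and
Whitehead's theorem, the inclusion $\cC\cup\cR\subseteq\cB$ is a homotopy
equivalence. Proposition~\ref{pr:model} transfers this to
$C^3_{d,n}\cup R^3_{d,n}\subseteq B^3_{d,n}$, and a subpolyhedron whose
inclusion is a homotopy equivalence is a deformation retract. \qed

\medskip

For $r=2,3$, let $T^r$ be the double mapping cylinder of
\begin{equation}\label{eq:cylinder}
W_d\times_{\Sym_3}\cB^r_{3,n}\longleftarrow
W_d\times_{\Sym_3}\cB^r_{3,3}\times_{\Sym_3}W_n\longrightarrow
\cB^r_{d,3}\times_{\Sym_3}W_n,
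\end{equation}
where the maps are given by matrix multiplication. By
Proposition~\ref{pr:model}, the spaces $\cB^3_{3,n}$, $\cB^3_{3,3}$ and
$\cB^3_{d,3}$ are homotopy spheres of dimensions $2n-3$, $3$ and $2d-3$.

\begin{corollary}\label{co:model}
For $d,n\ge4$, the space $B^3_{d,n}$ is homotopy equivalent to the space
obtained by attaching $T^3$ to $\cB^2_{d,n}$ along the multiplication map
$T^2\to\cB^2_{d,n}$.
\end{corollary}

\begin{proof}
Multiplication maps the three spaces in \eqref{eq:cylinder}, for $r=3$,
onto $\cR$, $\cC\cap\cR$ and $\cC$. The preimage of $\cB^2_{d,n}$ in
$T^3$ is $T^2$. Over matrices of rank three, each of the three maps has
contractible fibres by Lemma~\ref{le:extreme}, used twice for the middle
one. Thus the adjunction space maps onto $\cC\cup\cR$ with contractible
fibres.
\end{proof}

\section{Computing the homology}\label{se:homology}

In this section $d,n\ge4$, and coefficients are in a field $\F$ of
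characteristic other than $2$ and $3$. The homology of a quotient by
$\Sym_2$ or $\Sym_3$ is then the invariant part of the homology. Let
$U_d^+$ and $U_d^-$ be the trivial and the sign components of
$H_{d-3}(W_d)$, and let $V_d=H_*(W_d)^{\Sym_3}=\F\oplus U_d^+$. By
Lemma~\ref{le:W}, $\dim U_d^+=a_d$ and $\dim U_d^-=\lfloor2^d/6\rfloor$.

\subsection{Rank two}

Identify $\Delta_2$ with $[-1,1]$ by $a\mapsto a_1-a_2$, and regard
$S^{m-2}$ as the set of rays in $\R^m/\R\one$. Then $W_{m,2}$ consists of
the vectors with minimum $-1$ and maximum $1$, so $W_{m,2}\cong S^{m-2}$.
The space $\cB^2_{2,m}$ consists of the $y\in[-1,1]^m$ with
$\min y\le0\le\max y$ and $\max|y_j|=1$. It projects onto $S^{m-2}$ with
intervals as fibres. In both cases $\Sym_2$ acts antipodally. By
Lemma~\ref{le:extreme}, multiplication is a homotopy equivalence
\begin{equation}\label{eq:two}
W_{d,2}\times_{\Sym_2}\cB^2_{2,n}\to\cB^2_{d,n},
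\end{equation}
also when $d$ or $n$ equals $3$. Up to homotopy, this is the description
in \cite{HJ}. Thus $\widetilde H_*(\cB^2_{d,n})$ has a basis consisting
of $[S^{d-2}]$ if $d$ is odd, $[S^{n-2}]$ if $n$ is odd, and the
fundamental class $[S^{d-2}\times S^{n-2}]$ if $d+n$ is even.

Let $g:\cB^2_{2,3}\times W_n\to\cB^2_{2,n}$ be the map
$(\xi,Y)\mapsto\xi Y^T$. Up to homotopy, it is a map
$S^1\times W_n\to S^{n-2}$. It is $\Sym_3$-invariant, and $\Sym_3$ acts on
$[S^1]$ by the sign character. Hence $u\mapsto g_*([S^1]\times u)$ factors
through a functional $\lambda_n:U_n^-\to\F$.

\begin{lemma}\label{le:lambda}
The functional $\lambda_n$ is nonzero if and only if $n$ is odd. In
particular, $\dim\ker\lambda_n=b_n$.
\end{lemma}

\begin{proof}
The map $g$ commutes with the antipodal maps, which have degree $1$ on
$S^1$ and degree $(-1)^{n-1}$ on $S^{n-2}$. So $\lambda_n=0$ for even $n$.

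For odd $n$, embed $S^{n-3}=W_{n-1,2}$ in $W_n$ by appending a zero
column and then the row $e_3$. Use the coordinates $s=(\xi_1-\xi_2)/2$
and $s'=\xi_3-(\xi_1+\xi_2)/2$ on $\R^3/\R\one$. On $S^1\times S^{n-3}$,
the map $g$ is homotopic to $(s,s',v)\mapsto(sv,s')$. Indeed, after a
constant is added, the two vectors agree in the last position and
wherever $v_j=\pm1$, so the line segment between them avoids the constant
vectors. Each of the halves $s>0$ and $s<0$ is mapped homeomorphically
onto $S^{n-2}$ minus two poles. The halves are interchanged by
$(s,s',v)\mapsto(-s,s',-v)$, which leaves the map unchanged and has
degree $(-1)^{n-1}=1$. Hence the degree is $\pm2$.
\end{proof}

\begin{lemma}\label{le:die}
The map $\widetilde H_*(\cB^2_{d,n})\to\widetilde H_*(\cB^3_{d,n})$ is
injective if $d$ and $n$ are both even, and zero otherwise.
\end{lemma}

\begin{proof}
Every $z\in\widetilde H_*(\cB^2_{3,n})$ vanishes in
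$\cB^3_{3,n}\simeq S^{2n-3}$, for reasons of degree. So for
$u\in H_*(W_d)$, the image of $u\times z$ vanishes in $\cB^3_{d,n}$. If
$n$ is odd, these images include $[S^{n-2}]$. If $d$ is odd as well, they
include the fundamental class, by Lemma~\ref{le:lambda}. The class
$[S^{d-2}]$ is treated symmetrically.

Let $d$ and $n$ be even. If the fundamental class vanished in
$\cB^3_{d,n}$, it would come from $T^2$, by Corollary~\ref{co:model}.
Taking the extreme columns defines a map
$\kappa:\cB^2_{d,n}\to\cB^2_{d,2}/\Sym_2\simeq\RP^{d-2}$, and taking the
extreme rows defines a similar map to $\RP^{n-2}$. Let $u$ and $v$ be the
pullbacks of the top classes with twisted coefficients. On the double
cover $W_{d,2}\times\cB^2_{2,n}$ given by \eqref{eq:two}, the class $v$
comes from a generator on the second factor. The class $u$ restricts to a
generator on $W_{d,2}\times\{y\}$ for $y\in W_{n,2}$. Thus $uv$ is nonzero
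on the fundamental class.

On $W_d\times_{\Sym_3}\cB^2_{3,n}$, however, $\kappa$ factors through
$W_d\times_{\Sym_3}(\cB^2_{3,2}/\Sym_2)$. The twisted cohomology of this
space vanishes, because that of $\RP^1$ does. Hence $u$ vanishes on one
half of the cylinder $T^2$. By symmetry $v$ vanishes on the other half,
so $uv$ vanishes on $T^2$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{th:homology}}

By Corollary~\ref{co:model},
$H_*(\cB^3_{d,n},\cB^2_{d,n})\cong H_*(T^3,T^2)$. We compute the latter by
the Mayer--Vietoris sequence of \eqref{eq:cylinder}.

For $m\ge3$, a basis of $H_*(\cB^3_{3,m},\cB^2_{3,m})$ is given by the
following classes, where the characters refer to permutations of the
three rows.
\begin{itemize}
\item A class $\alpha$ of degree $2$ with boundary $[S^1]$ and the sign
character.
\item If $m$ is odd, a class $\beta$ of degree $m-1$ with boundary
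$[S^{m-2}]$ and the trivial character.
\item If $m$ is odd, a class $\gamma$ of degree $m$ with boundary
$[S^1\times S^{m-2}]$ and the sign character.
\item The class $\sigma$ of the sphere $S^{2m-3}$, with character
$\mathrm{sgn}^{m-1}$.
\end{itemize}
For $m=3$, transposition interchanges $\alpha$ and $\beta$, which gives
the characters for permutations of the columns. By the K\"unneth formula,
the classes $\sigma$ contribute $t^{2n-3}Q_{d,n}$ to the relative homology
of the left term of \eqref{eq:cylinder}, and $t^{2d-3}Q_{n,d}$ to that of
the right term. The remaining contributions are listed below, with each
row labelled by a class of the middle term.
\[
\begin{array}{c|c|c|c}
&\text{left}&\text{middle}&\text{right}\\ \hline
\alpha&U_d^-&U_d^-\otimes V_n&V_n\text{ if $d$ is odd}\\
\beta&V_d\text{ if $n$ is odd}&V_d\otimes U_n^-&U_n^-\\
\gamma&U_d^-\text{ if $n$ is odd}&U_d^-\otimes U_n^-&
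U_n^-\text{ if $d$ is odd}\\
\sigma&0&V_d\otimes V_n&0
\end{array}
\]

The left map in \eqref{eq:cylinder} is induced by the identity of $W_d$
and by
\[
(\cB^3_{3,3},\cB^2_{3,3})\times_{\Sym_3}W_n\to(\cB^3_{3,n},\cB^2_{3,n}).
\]
The source of this map has homology only in degrees at most $n$. As
$n<2n-3$, the boundary map of the target is injective in these degrees.
So the map on homology is determined by its restriction to rank two,
which by \eqref{eq:two} is induced by $\mathrm{id}_{S^1}\times g$. The
right map is described symmetrically. It follows that the
Mayer--Vietoris map vanishes on the last row of the table. In each of the
other rows it has the form
$(\mathrm{id}\otimes\psi,\psi'\otimes\mathrm{id})$, up to signs, where
each of $\psi$ and $\psi'$ is an augmentation $V_m\to\F$ or a functional
$\lambda_m$. Such a map has kernel $\ker\psi'\otimes\ker\psi$, and its
cokernel has dimension one if both $\psi$ and $\psi'$ are nonzero and
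dimension zero otherwise. The total kernel therefore has Poincar\'e
polynomial
\[
K=(b_da_n+a_db_n)\,t^{d+n-4}+b_db_n\,t^{d+n-3}
+t^3(1+a_dt^{d-3})(1+a_nt^{n-3}).
\]
The cokernels in the table contribute $t^{d-1}$ if $d$ is odd, $t^{n-1}$
if $n$ is odd, and $t^{d+n-3}$ if both are odd. Their sum is $tD$, where,
by Lemma~\ref{le:die}, $D$ is the Poincar\'e polynomial of the kernel of
$\widetilde H_*(\cB^2_{d,n})\to\widetilde H_*(\cB^3_{d,n})$. Thus the pair
$(\cB^3_{d,n},\cB^2_{d,n})$ has Poincar\'e polynomial
\[
tK+tD+t^{2n-3}Q_{d,n}+t^{2d-3}Q_{n,d}.
\]
In the long exact sequence of the pair, the term $tD$ cancels, and the
image of $\widetilde H_*(\cB^2_{d,n})$ adds $\varepsilon t^{d+n-4}$. This
is the asserted formula. \qed

\section{Higher rank}\label{se:higher}

\subsection{Proof of Theorem~\ref{th:allranks}}

Put $m=n-1$, and give $V=\R^r/\R\one$ the norm $\|v\|=\max v-\min v$. Its
unit sphere can be identified with $\partial\Delta_r$. Let $\Sigma$ be the
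unit sphere of $V^m$ for the norm $\sum\|v_j\|$. It has dimension $N$, and
$\Sym_r$ acts on its orientation by $\mathrm{sgn}^{n-1}$. Consider the
sphere bundle $E=W_{d,r}\times_{\Sym_r}\Sigma$. Call $v\in\Sigma$
\emph{rigid} if its components include positive multiples of $e_k$ and of
$-e_k$ for every $k$.

\begin{lemma}\label{le:rigid}
Let $K\subseteq E$ be a compact semialgebraic set of points $(X,v)$ with
$v$ rigid. With any constant coefficients, the map
$H^*(E,E\setminus K)\to H^*(E)$ factors through $H^*(B^r_{d,n})$.
\end{lemma}

\begin{proof}
Let $\cN$ be the space of pairs $(M,\mu)$, where $M\in\cB^r_{d,n}$ has
last column $\one$ and $\mu$ is a probability vector on the columns that
contain a zero. By Proposition~\ref{pr:model} and (T1),
$\cN\simeq B^r_{d,n}$. We only consider factorizations of $M$ with
$Y_n=\one$, and we suppress this row.

Let $\hat E$ be the quotient by $\Sym_r$ of the space of triples
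$(X,Y,\mu)$, where $X\in W_{d,r}$, $Y\in\Delta_r^m$, and
$Y_j\in\partial\Delta_r$ for $j\in\supp\mu$. Multiplication gives a map
$\Phi:\hat E\to\cN$. There is also a map $\pi:\hat E\to E$, given by
$v_j=\mu_jY_j$. Its fibres are powers of $\Delta_r$, so it is a homotopy
equivalence.

Let $O\subseteq\cN$ consist of the pairs such that $M$ has rank exactly
$r$ and the following holds: for every factorization $(X,Y)$ of $M$ and
every $k$, some $j\in\supp\mu$ has $Y_{jl}>0$ for all $l\ne k$. This set
is open, because factorizations range over a compact set. Since such a
column $j$ contains a zero, $e_k$ must be a row of $X$. Hence every
factorization over $O$ has $X\in W_{d,r}$, and the rows of $Y^T$ are the
extreme rows of $M$. By Lemma~\ref{le:extreme}, $\Phi$ has contractible
fibres over $O$.

Now let $(X,Y,\mu)\in\pi^{-1}K$. Then every $e_k$ and every $\one-e_k$
occurs as $Y_j$ for some $j\in\supp\mu$. In particular, $M$ has an
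$r\times r$ identity submatrix. In any factorization, each diagonal entry
of this submatrix needs a term of its own. So the rank is $r$, and the
corresponding rows of both factors are unit vectors. Both factors can
then be read off from $M$, which shows that the factorization is unique
up to $\Sym_r$. Thus $\pi^{-1}K\subseteq\Phi^{-1}O$, and the required
factorization is
\[
H^*(E,E\setminus K)\to H^*_c(\Phi^{-1}O)\cong H^*_c(O)\to H^*(\cN)
\xrightarrow{\Phi^*}H^*(\hat E)\cong H^*(E).\qedhere
\]
\end{proof}

For part (a), note that rigid points exist when $m\ge2r$. Let $Z$ be the
orbit of one of them, and let $K=W_{d,r}\times_{\Sym_r}Z$. The map
$H^N(\Sigma,\Sigma\setminus Z)\to H^N(\Sigma)$ is onto. With rational
coefficients, the image of $H^*(E,E\setminus K)$ therefore contains
$(H^{d-r}(W_{d,r})\otimes H^N(\Sigma))^{\Sym_r}$. By Lemma~\ref{le:W},
this space has dimension at least $w_{d,r}/r!-1$, and
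Lemma~\ref{le:rigid} gives the bound.

For part (b), we have $m\ge2d$. Normalizing the vector
\[
(X_1,\dots,X_d,-X_1,\dots,-X_d,0,\dots,0)\in V^m
\]
defines a section of $E$ consisting of rigid points. Let $K$ be its
image. The complement of $K$ retracts onto the opposite section. Hence
$H^*(E,E\setminus K)\to H^*(E)$ is split injective, and by
Lemma~\ref{le:rigid} its source is a direct summand of $H^*(B^r_{d,n})$.
The Thom isomorphism identifies $H^{N+i}(E,E\setminus K)$ with
$H^i(W_{d,r}/\Sym_r;\widetilde\Z)$. The last claim holds because
$W_{d,r}$ is $(d-r-1)$-connected. \qed

\subsection{Proof of Theorem~\ref{th:retract} for $r\ge4$}

Choose a prime $p$ with $r<p\le\binom r{\lfloor r/2\rfloor}$. For $r=4$
we take $p=5$, and for $r\ge5$ Bertrand's postulate applies. We return to
the additive notation of the introduction, and show that the inclusion
$C^r_{p,p}\cup R^r_{p,p}\subseteq B^r_{p,p}$ is not an isomorphism on
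homology with coefficients in $\F_p$.

Let $\Z_p$ act by shifting the rows and the columns simultaneously. The
fixed points are represented by nonconstant circulant matrices. The
columns of such a matrix are distinct modulo constants, since $p$ is
prime, and they are permuted transitively by a permutation of the
coordinates. Hence all $p$ of them are extreme, and the same holds for
the rows. As $p>r$, the space $C^r_{p,p}\cup R^r_{p,p}$ has no fixed
point.

On the other hand, the Barvinok rank of the classical $p\times p$
identity matrix is the least $s$ with
$p\le\binom s{\lfloor s/2\rfloor}$ \cite[Prop.~2.2]{DSS}. So this matrix
gives a fixed point in $B^r_{p,p}$. By Smith theory
\cite[Ch.~III]{Bredon}, an inclusion of finite $\Z_p$-complexes that is
an isomorphism on homology with coefficients in $\F_p$ restricts to such
an isomorphism on the fixed point sets. This is impossible here, and the
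proof of Theorem~\ref{th:retract} is complete. \qed

\end{document}
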